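\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\begin{document}
\title[On the distance graphs on $\Z^3$]
{On the chromatic numbers and odd cycles of the distance graphs on $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a paper published in 2000, Benda and Perles asked whether the graph joining the points of $\Q^3$ at a fixed distance can have chromatic number $3$. In 2023, Brouwer, Joe and Noble studied the least odd number of vectors in $\Z^3$ of length $\sqrt r$ whose sum is zero.

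In this paper, we determine the chromatic number of the graph joining the points of $\Z^3$ at distance $\sqrt r$ for every sufficiently large $r\equiv2\pmod4$. It is $4$ if $r\equiv2\pmod3$ or $9\mid r$, and it is $3$ otherwise. This gives a negative answer to the question of Benda and Perles. We also prove that each of these graphs has an odd cycle of length at most $9$. The proofs use the circle method and the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

For $A\subseteq\R^n$ and $d>0$, let $\chi(A,d)$ be the least number of colors needed to color $A$ so that any two points at distance $d$ receive different colors. The classical Hadwiger--Nelson problem asks for $\chi(\R^2,1)$. For sets of rational points, such questions belong to the arithmetic of sums of squares. For example, Benda and Perles \cite{BP} showed that $\chi(\Q^3,1)=2$, whereas the regular tetrahedron inscribed in the unit cube gives $\chi(\Q^3,\sqrt2)\ge4$. They raised the following problem.

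\begin{problem}\label{Prob Q}
Is there a distance $d$ with $\chi(\Q^3,d)=3$?
\end{problem}

After a rational dilation, it suffices to consider $d=\sqrt r$, where $r$ is a squarefree sum of three squares. The following results are known:
\begin{itemize}
\item $\chi(\Q^3,\sqrt r)=2$ if and only if $r$ is odd, by Chow \cite{Ch};
\item $\chi(\Q^3,\sqrt r)\le4$ for all $r$, by Johnson, Schneider and Tiemeyer \cite{JST};
\item $\chi(\Q^3,\sqrt r)=4$ if $r/2$ is a product of primes congruent to $1$ modulo $3$, or if $r=10,34$, by Noble \cite{No}.
\end{itemize}

A finer question concerns the integer lattice, whose chromatic numbers were studied by Manturov \cite{Ma}. Put
$$S_r:=\{X\in\Z^3:\ X\cdot X=r\},$$
and suppose that $r\ge1$ and $S_r\ne\emptyset$. Since $S_{4r}=2S_r$, we may assume that $4\nmid r$. If $r$ is odd, then the parity of $x_1+x_2+x_3$ is a proper $2$-coloring. If $r\equiv2\pmod4$, then each vector of $S_r$ has exactly two odd coordinates, so $(x_1,x_2)\bmod2$ is a proper $4$-coloring. In this case two colors never suffice (see Section 3). Thus only the following problem is left.

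\begin{problem}\label{Prob Z}
For $r\equiv2\pmod4$, decide whether $\chi(\Z^3,\sqrt r)$ is $3$ or $4$.
\end{problem}

Our first theorem solves Problem \ref{Prob Z} for all but finitely many $r$.

\begin{theorem}\label{Thm color}
For every sufficiently large $r\equiv2\pmod4$, we have
$$\chi(\Z^3,\sqrt r)=\begin{cases}4&\text{if $r\equiv2\pmod3$ or $9\mid r$},\\
3&\text{otherwise}.\end{cases}$$
\end{theorem}

The second case is elementary and holds without any condition on the size of $r$. The first case answers Problem \ref{Prob Q} for every distance.

\begin{corollary}\label{Cor color}
There is no $d>0$ with $\chi(\Q^3,d)=3$. More precisely, $\chi(\Q^3,\sqrt r)=4$ for every positive integer $r\equiv2\pmod4$.
\end{corollary}

Next we consider odd cycles. For $r\equiv2\pmod4$, let $C_3(r)$ be the least odd number of vectors of $S_r$, repetitions allowed, whose sum is zero. By the work of Ionascu \cite{Io}, $C_3(r)=3$ if and only if $r/2$ has the form $u^2+uv+v^2$ with $u,v\in\Z$. Brouwer, Joe and Noble \cite{BJN} proved that $C_3(22)=9$, determined $C_3(r)$ for $r<10^6$ with a computer, and gave parametric families of cycles of length five. To our knowledge, it was not known whether $C_3(r)$ is bounded.

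\begin{theorem}\label{Thm cycle}
For every sufficiently large $r\equiv2\pmod4$, we have $C_3(r)\le9$. If in addition $r\not\equiv1\pmod3$, then $C_3(r)\le7$.
\end{theorem}

Since each $C_3(r)$ is finite, we obtain the following consequence.

\begin{corollary}
The numbers $C_3(r)$ with $r\equiv2\pmod4$ are bounded by an absolute constant.
\end{corollary}

One expects that $C_3(r)\le5$ for all large $r\equiv2\pmod4$. We do not prove this.

Both theorems come from the sections of $S_r$ by the planes $x_1+x_2+x_3=L$. The three cyclic shifts of a vector in such a section add up to $(L,L,L)$, and the section is nonempty as soon as $(3r-L^2)/2$ is represented by $u^2+uv+v^2$. We therefore need three such integers $L$ satisfying a given linear relation. We place them in suitable residue classes modulo $324$ and find them by the circle method. Our treatment of the exponential sums builds on Hooley's work on roots of polynomial congruences \cite{H63,H64} and on Bourgain's method for large values \cite{Bo}. To obtain uniformity in $r$, we use the zero-free half-plane for Dirichlet $L$-functions proved in the recent preprints \cite{OA1,OA2}. It enters only through Lemma \ref{Lem L}.

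The paper is organized as follows. Section 2 contains the analytic preparations, which end with Lemma \ref{Lem main}. Theorem \ref{Thm color} and Corollary \ref{Cor color} are proved in Section 3, and Theorem \ref{Thm cycle} in Section 4.

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$ and $\widehat f(x)=\int_\R f(z)e(xz)\,dz$. As usual, $\tau(n)$ and $\omega(n)$ count the divisors and the distinct prime divisors of $n$, and $\|x\|$ is the distance from $x$ to $\Z$. A bar denotes a modular inverse. The letter $C$ denotes a positive absolute constant, which may change from line to line. In this section $r\equiv2\pmod4$ is sufficiently large.

\subsection{Plane Sections of the Sphere}
Let $\one=(1,1,1)$, let $\sigma$ be the cyclic shift of the coordinates, and put
$$S_r(L):=\{X\in S_r:\ X\cdot\one=L\}.$$

\begin{lemma}\label{Lem section}
{\rm (i)} If $3r-L^2=2(u^2+uv+v^2)$ with $L,u,v\in\Z$, then $S_r(L)\ne\emptyset$.

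{\rm (ii)} If $X\in S_r(L)$, then $X+\sigma X+\sigma^2X=L\one$. If moreover $3\mid L$, then
$$X^*:=\frac{2L}3\one-X\in S_r(L).$$
\end{lemma}
\begin{proof}
(i) We have $(u-v)^2\equiv L^2\pmod3$. Replacing $(u,v)$ by $(-u,-v)$ if necessary, we may assume that $x=(L-u+v)/3$ is an integer. Then $X=(x+u,x,x-v)$ satisfies $X\cdot\one=L$ and
$$3X\cdot X=L^2+u^2+v^2+(u+v)^2=3r.$$

(ii) The first identity is clear. Also $X^*\cdot\one=L$ and $X^*\cdot X^*=4L^2/3-4L^2/3+r=r$.
\end{proof}

Put $N=3r$ and $W=324$. Note that $N$ is not a square. We call an integer $b$ {\it good} if
\begin{equation}\label{good}
N-b^2=\kappa k_0\quad\text{with}\quad\kappa\in\{2,6,18,54\}\ \text{and}\ k_0\equiv1\pmod6.
\end{equation}
Since $6\kappa\mid W$, this property and the value of $\kappa$ depend only on $b\bmod W$. Fix a good $b$ with $0\le b<W$, and set
$$k(t)=\frac{N-(Wt+b)^2}\kappa,\qquad M=\frac{\sqrt N}W,$$
$$\cL=\log M,\qquad\ell=\log\cL,\qquad y=\exp(\cL/\ell^2).$$
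Thus $k(t)\equiv1\pmod6$ for all $t\in\Z$, and $k(t)\asymp M^2$ for $|t|\le3M/4$. We call a positive integer {\it smooth} if all its prime factors are at most $y$, and {\it rough} if all of them exceed $y$.

Let $\psi$ be the nonprincipal character modulo $3$, and let $\rho(n)=\sum_{d\mid n}\psi(d)$. It is classical that $n\ge1$ has exactly $6\rho(n)$ representations by $u^2+uv+v^2$. Since $\rho(3n)=\rho(n)$, Lemma \ref{Lem section} shows that, whenever $k(t)>0$,
\begin{equation}\label{detect}
\rho(k(t))>0\ \Longrightarrow\ S_r(Wt+b)\ne\emptyset.
\end{equation}
Fix a $C^\infty$ function $w:\R\to[0,1]$ which is supported in $[-3/4,3/4]$ and equals $1$ on $[-1/2,1/2]$. We shall study the sum
\begin{equation}\label{F}
F(\theta):=\sum_{t\in\Z}w(t/M)\rho(k(t))e(\theta t).
\end{equation}

\subsection{Three Known Theorems}
The first result is \cite[Theorem 1.1]{OA2}. In \cite{OA1} it is proved with $7/8$ in place of $11/12$.

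\medskip
\noindent{\bf Zero-Free Half-Plane.} No Dirichlet $L$-function has a zero with real part greater than $11/12$.

\begin{lemma}\label{Lem L}
Let $\psi'$ be a nonprincipal character of modulus at most $M^3$. Then
$$\sum_{p\le x}\frac{\psi'(p)}p\ll\log\ell\qquad(x\ge2),$$
and $L(s,\psi')\ll_\ve(M(1+|s|))^\ve$ for $\operatorname{Re}s\ge19/20$.
\end{lemma}
\begin{proof}
The explicit formula gives
$$\sum_{p\le x}\psi'(p)\log p\ll x^{11/12}\log^2(Mx).$$
By partial summation the primes above $\cL^{100}$ contribute $O(1)$ to the sum in the lemma, and the smaller primes contribute $O(\log\ell)$ trivially. Next, $\log L(s,\psi')$ is holomorphic for $\operatorname{Re}s>11/12$. The Borel--Carath\'eodory theorem and the three circles theorem bound it by $O((\log(M(1+|s|)))^c)$ for $\operatorname{Re}s\ge19/20$, with an absolute $c<1$. This gives the second assertion.
\end{proof}

We shall apply this to $\psi$, to the Kronecker symbol $\psi_N=(\frac{4N}\cdot)$, and to $\psi\psi_N$. The second is nonprincipal because $N$ is not a square, and the third because it is odd. We also use, without further comment, the bound $\sum_{p\mid n}1/p\ll\log\ell$ for $0<|n|\le M^C$.

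The second result is a special case of \cite[Theorem 1]{Sh}.

\medskip
\noindent{\bf Shiu's Theorem.} Let $f$ be multiplicative with $0\le f(n)\le A^{\omega(n)}$. If $x$ is large, $x^{1/10}\le H\le x$, $m\le H^{9/10}$ and $(c,m)=1$, then
$$\sum_{\substack{x-H<n\le x\\n\equiv c\ (\mathrm{mod}\ m)}}f(n)\ll_A\frac H{\varphi(m)\log x}\exp\bigg(\sum_{p\le x}\frac{f(p)}p\bigg).$$

For the third result, see \cite{La} and \cite[Lemma 2.2]{FI}.

\medskip
\noindent{\bf Van der Corput's Inequality.} There is an absolute constant $B\ge1$ such that every $n\ge1$ has a divisor $h\le n^{1/25}$ with $\tau(n)\ll\tau(h)^B$.

\subsection{Local Densities}
For $d\ge1$ and $\alpha\in\Q$, define
$$T_d(\alpha):=\frac1d\sum_{\substack{t\bmod d\\d\mid k(t)}}e(\alpha t)\qquad\text{if }d\alpha\in\Z,$$
and put $T_d(\alpha)=0$ otherwise. This is the mean value over $t\in\Z$ of $1_{d\mid k(t)}e(\alpha t)$. It vanishes if $(d,6)>1$, and $|T_d(\alpha)|\le T_d(0)$. Write $\alpha\equiv\sum_p\alpha_p\pmod1$, where the denominator of $\alpha_p$ is a power of $p$. By the Chinese remainder theorem,
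\begin{equation}\label{CRT}
T_d(\alpha)=\prod_pT_{p^{\operatorname{ord}_pd}}(\alpha_p).
\end{equation}
For a compactly supported $C^\infty$ function $f$, Poisson summation gives
\begin{equation}\label{Poisson}
\sum_{\substack{t\in\Z\\d\mid k(t)}}f(t/M)e(\theta t)=M\sum_{\alpha\in\Q}T_d(\alpha)\widehat f(M(\theta-\alpha)).
\end{equation}

\begin{lemma}\label{Lem local}
{\rm (i)} Let $p\ge5$ and $l\ge1$. Then $T_{p^l}(0)\le2p^{-\lceil l/2\rceil}$. If $p\nmid N$, then $T_{p^l}(0)=(1+\psi_N(p))p^{-l}$.

{\rm (ii)} Let $\alpha$ have denominator $p^j$, and put $i=\max(j,1)$. Then
$$\sum_{l\ge1}|T_{p^l}(\alpha)|\le\frac3{p^i},\qquad
\sum_{l\ge1}(l+1)^A|T_{p^l}(\alpha)|\ll_A\frac{(i+1)^A}{p^i}\quad(A\ge0).$$

{\rm (iii)} For every $A>0$, we have
$$\sum_{\substack{d>M^{1/20}\\d\ \mathrm{smooth}}}\Big(\frac1d+T_d(0)\Big)\ll_A\cL^{-A}.$$
\end{lemma}
\begin{proof}
Let $p\ge5$ and $v=\operatorname{ord}_pN$. Consider the solutions $t$ of $(Wt+b)^2\equiv N\pmod{p^l}$. If $l\le v$, they form one class modulo $p^{\lceil l/2\rceil}$. If $l>v$, then either there are none, or $v$ is even and they form two classes modulo $p^{l-v/2}$. This gives (i).

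As $l$ varies, each modulus $p^n$ is shared by at most two of these classes, and they have $l\le2n$. Such a class contributes at most $p^{-n}$ to $|T_{p^l}(\alpha)|$, and it contributes nothing if $n<j$. Hence
$$\sum_{l\ge1}(l+1)^A|T_{p^l}(\alpha)|\le2\sum_{n\ge i}(2n+1)^Ap^{-n}.$$
This proves (ii), which is trivial for $p=2,3$.

For (iii), put $\eta=1/\log y$. By (i), the sum is
$$\ll M^{-\eta/20}\prod_{p\le y}\Big(1+\sum_{l\ge1}2p^{l\eta-\lceil l/2\rceil}\Big)\ll e^{-\ell^2/20}\cL^C\ll_A\cL^{-A}.\qedhere$$
\end{proof}

In particular, for a reduced fraction $a/q$ we have
\begin{equation}\label{absolute}
\sum_{d\le M^2}|T_d(a/q)|\ll\cL^3\,3^{\omega(q)}/q.
\end{equation}
Van der Corput's inequality and Lemma \ref{Lem local}(ii) also give, for fixed $A\ge0$,
\begin{equation}\label{moments}
\sum_{|t|\le3M/4}\tau(k(t))^A\ll_AM\sum_{h\le M^{1/10}}\tau(h)^{AB}T_h(0)\ll_AM\cL^{O_A(1)}.
\end{equation}

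For almost all $t\in\Z_p$, we may define
$$\rho_p(t):=\sum_{0\le l\le\operatorname{ord}_pk(t)}\psi(p^l).$$
This is nonnegative, and it equals $1$ when $p\nmid k(t)$. Put
$$\mu_p(\alpha):=\sum_{l\ge0}\psi(p^l)T_{p^l}(\alpha_p)=\int_{\Z_p}\rho_p(t)e(\alpha_pt)\,dt.$$
Then $\mu_p(0)\ge3/5$ and $|\mu_p(0)-1|\le3/p$. For $p\nmid6N$ we have
$$\mu_p(0)=1+\frac{\psi(p)+\psi\psi_N(p)}p+O(p^{-2}).$$
Hence $\mu:=\prod_p\mu_p(0)$ converges, and Lemma \ref{Lem L} yields
\begin{equation}\label{mu}
\ell^{-C}\le\prod_{p\le x}\mu_p(0)\le\ell^C\quad(x\ge2),\qquad\ell^{-C}\le\mu\le\ell^C.
\end{equation}
The substitution $t\mapsto Wt+b$ on $\Z_p$ for $p\ge5$ shows that $\mu_p(0)$ and $\mu$ do not depend on $b$. Finally, set
$$\mathfrak s(\alpha):=\prod_p\frac{\mu_p(\alpha)}{\mu_p(0)}.$$
By Lemma \ref{Lem local}(ii), for $(a,q)=1$ we have
\begin{equation}\label{s}
|\mathfrak s(a/q)|\le5^{\omega(q)}/q,\qquad\mathfrak s(a/q)=0\ \text{ if }(q,6)>1.
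\end{equation}

\subsection{Exponential Sums}
We first treat the fractions whose denominators are close to $M$. Put $Y=\cL^{21}$, and for $(a,q)=1$ let
$$G(a/q):=q\sum_{d\le qY}|T_d(a/q)|.$$
As in \cite{H64}, the saving in the next lemma comes from the small prime factors of $q$.

\begin{lemma}\label{Lem Hooley}
Let $\theta\in\R$, $M\cL^{-21}\le R\le M\cL$ and $1\le K\le\cL^{10}$. Then
$$\sum_{R<q\le2R}\ \sum_{\substack{|a-\theta q|\le K\\(a,q)=1}}G(a/q)\ll KR\cL^{-0.28}.$$
\end{lemma}
\begin{proof}
By Dirichlet's theorem, there are coprime $a_1,q_1$ with $1\le q_1\le R^{1/2}$ and $\eta:=|q_1\theta-a_1|\le R^{-1/2}$. We sort the pairs $(a,q)$ by the integer
$$\delta=aq_1-a_1q=q_1(a-\theta q)+q(q_1\theta-a_1).$$
Since $q>q_1$ and both fractions are reduced, we have $0<|\delta|\le\Delta:=Kq_1+2R\eta$. Put $J=\min(R/q_1,3K/\eta)$, where $3K/\eta=\infty$ if $\eta=0$. Then
\begin{equation}\label{J}
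J\ge R^{1/2},\qquad\Delta J\le7KR.
\end{equation}

Fix $\delta$. Then $q$ determines $a$. Moreover, $q$ lies in a fixed class modulo $q_1$ and in a fixed half-open subinterval of $(R,2R]$ of length $Jq_1$. Let $g=(\delta,q_1)=(q,q_1)$ and $q_2=q_1/g$. Thus $u=q/g$ lies in a fixed reduced class modulo $q_2$ and in an interval of length $Jq_2$. Let
$$\cP=\{p:\ Y<p\le y,\ p\nmid q_1\delta N\},$$
and write $u=Pv$, where all prime factors of $P$ are in $\cP$ and none of those of $v$ is.

Each $d$ contributing to $G(a/q)$ has the form $qm$ with $m\le Y$. Hence $\operatorname{ord}_pd=\operatorname{ord}_pq$ for $p>Y$. Since $a\equiv\delta\overline{q_1}\pmod P$, it follows from (\ref{CRT}) and Lemma \ref{Lem local} that
\begin{equation}\label{G}
G(a/q)\ll\ell^3\,3^{\omega(g)+\omega(v)}\,P\,\big|T_P\big(\delta\overline{q_1gv}/P\big)\big|\ll\ell^3\,3^{\omega(g)+\omega(u)}.
\end{equation}

Suppose first that $P\le R^{1/10}$. Fix $P$ and the class of $v$ modulo $P$. Then $v$ lies in a reduced class modulo $Pq_2$ and in an interval of length $Jq_2/P\le R$. As $J/P^2\ge R^{3/10}$, Shiu's theorem applies to the function $3^{\omega(v)}$ restricted to the integers with no prime factor in $\cP$. It gives
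$$\sum_v3^{\omega(v)}\ll\frac{\ell J}{P^2\cL}\exp\bigg(\sum_{p\le2R,\ p\notin\cP}\frac3p\bigg)\ll\frac{\ell^CJ}{P^2\cL}.$$
Let $n(P)=PT_P(0)=\prod_{p\mid P}(1+\psi_N(p))$. By Parseval's identity and Cauchy's inequality,
$$\sum_{h\bmod P}|T_P(h/P)|\le n(P)^{1/2}.$$
Distinct classes $v\bmod P$ give distinct classes $\delta\overline{q_1gv}\bmod P$. Also $n(p)^{1/2}=(1+\psi_N(p))/\sqrt2$ for $p\in\cP$. So, by Lemma \ref{Lem L}, the terms with $P\le R^{1/10}$ contribute
\begin{equation}\label{small P}
\ll3^{\omega(g)}\frac{\ell^CJ}{\cL}\sum_P\frac{n(P)^{1/2}}P\ll3^{\omega(g)}\ell^CJ\cL^{-1+1/\sqrt2}.
\end{equation}

Suppose now that $P>R^{1/10}$. Then $u$ has a smooth divisor $P_0$, coprime to $q_2$, with $R^{1/10}<P_0\le yR^{1/10}\le J$. Each $P_0$ divides $O(J/P_0)$ of the numbers $u$. By Lemma \ref{Lem local}(iii), there are $O(J\cL^{-20})$ such $u$ in all. Shiu's theorem gives $\sum_u9^{\omega(u)}\ll J\cL^9$. By (\ref{G}) and Cauchy's inequality, these terms also contribute at most the right side of (\ref{small P}).

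Finally,
$$\sum_{0<|\delta|\le\Delta}3^{\omega((\delta,q_1))}\le2\Delta\prod_{p\mid q_1}\Big(1+\frac2p\Big)\ll\Delta\ell^C.$$
Since $1-1/\sqrt2>0.29$, the lemma follows from (\ref{J}).
\end{proof}

We can now evaluate $F(\theta)$ for all $\theta$.

\begin{lemma}\label{Lem F}
If $|\theta-a/q|<M^{-2/3}/2$ for a reduced fraction $a/q$ with $q\le M^{1/3}$, then
$$F(\theta)=2M\mu\,\mathfrak s(a/q)\,\widehat w(M(\theta-a/q))+O(M\cL^{-1/4}).$$
If there is no such fraction, then $F(\theta)\ll M\cL^{-1/4}$.
\end{lemma}
\begin{proof}
Fix a $C^\infty$ function $V$ on $(0,\infty)$ with $V(x)+V(1/x)=1$ and $V(x)=0$ for $x\ge2$. Since $\psi(k(t))=1$, pairing complementary divisors gives
$$\rho(k(t))=2\sum_{d\mid k(t)}\psi(d)V\big(d/\sqrt{k(t)}\big).$$
Put $w_d(x)=w(x)V(d/\sqrt{k(Mx)})$. This function vanishes unless $d\ll M$, and each of its derivatives is bounded uniformly in $d$ and $r$. Hence $\widehat w_d(x)\ll(1+|x|)^{-3}$. By (\ref{Poisson}),
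\begin{equation}\label{dual}
F(\theta)=2M\sum_{a/q}\sum_{d\ll M}\psi(d)T_d(a/q)\,\widehat w_d(M(\theta-a/q)),
\end{equation}
where $a/q$ runs over the reduced fractions with $q\ll M$. We split this sum into three parts.

{\it Case} 1. $q>M\cL^{-20}$.

Here $d\le qY$ and $M|\theta-a/q|\gg|a-\theta q|$. There are $O(\ell)$ dyadic ranges $R<q\le2R$. Each of them contributes
$$\ll\frac MR\sum_{K=1,2,4,\ldots}K^{-3}\sum_{R<q\le2R}\ \sum_{\substack{|a-\theta q|\le K\\(a,q)=1}}G(a/q).$$
For $K\le\cL^{10}$ we use Lemma \ref{Lem Hooley}. For larger $K$, the inner double sum is $O(KR\cL^5)$ by (\ref{absolute}). Thus this case contributes $O(\ell M\cL^{-0.28})$.

{\it Case} 2. $M^{1/3}<q\le M\cL^{-20}$.

For $K\ge1$, consider the fractions with $R<q\le2R$ and $|\theta-a/q|\le K/M$. There are $O(K(1+R^2/M))$ of them, and each $q$ occurs $O(K)$ times. Since $\sum_{q\le2R}9^{\omega(q)}\ll R\cL^8$, Cauchy's inequality bounds the sum of $3^{\omega(q)}$ over these fractions by $O(K(R+R^3/M)^{1/2}\cL^4)$. We use (\ref{absolute}) and sum over dyadic $K$ and $R$. The contribution is
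$$\ll M\cL^7\sum_R\Big(\frac1R+\frac RM\Big)^{1/2}\ll M\cL^{-3}.$$

{\it Case} 3. $q\le M^{1/3}$.

These fractions are at least $M^{-2/3}$ apart. By (\ref{absolute}) and the decay of $\widehat w_d$, those with $|\theta-a/q|\ge M^{-2/3}/2$ contribute $O(\cL^3)$. At most one fraction $a/q$ remains. For it, write
$$Z(s):=\sum_{d\ge1}\psi(d)T_d(a/q)d^{-s}=L(1+s,\psi)L(1+s,\psi\psi_N)E(s).$$
Let $\operatorname{Re}s\ge-1/20$. By (\ref{CRT}) and Lemma \ref{Lem local}(i), the Euler factor of $E(s)$ at $p$ is $1+O(p^{-19/10})$ if $p\nmid6qN$, and it is $O(1)$ otherwise. So $Z(s)$ is holomorphic in this half-plane, and $Z(s)\ll_\ve(M(1+|s|))^\ve$ there by Lemma \ref{Lem L}. Moreover,
$$Z(0)=\prod_p\mu_p(a/q)=\mu\,\mathfrak s(a/q).$$
The Mellin transform of $V$ decays rapidly on vertical lines. Its only pole is a simple one at $0$, with residue $1$. Moving the line of integration to $\operatorname{Re}s=-1/20$, we obtain
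$$\sum_d\psi(d)T_d(a/q)V(d/U)=\mu\,\mathfrak s(a/q)+O(M^{-1/30})\qquad(U\asymp M).$$
Take $U=\sqrt{k(Mx)}$ inside the integral defining $\widehat w_d$ in (\ref{dual}). This gives the stated main term and completes the proof.
\end{proof}

Since Lemma \ref{Lem F} saves only a small power of $\cL$, we need a mean value estimate which loses no power of $\cL$. We use Bourgain's argument \cite{Bo} with a suitable majorant.

\begin{lemma}\label{Lem mean}
We have
$$\int_0^1|F(\theta)|^{5/2}\,d\theta\ll M^{3/2}\ell^C.$$
\end{lemma}
\begin{proof}
Put $D=M^{1/10}$ and $\ve=1/32$, and define
$$\nu(t)=w(t/M)\sum_{\substack{d\mid k(t)\\d\ \mathrm{smooth}}}\psi(d)\sum_{\substack{h\mid k(t),\ h\le D\\h\ \mathrm{rough}}}\tau(h)^B,\qquad H(\theta)=\sum_t\nu(t)e(\theta t).$$
The sum over $d$ is the value of $\rho$ at the smooth part of $k(t)$. Applying van der Corput's inequality to the rough part, we get $0\le w(t/M)\rho(k(t))\ll\nu(t)$. We claim that, for each fixed $A$,
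\begin{equation}\label{H}
H(\theta)\ll M\ell^C\sum_{q\le D^2}q^{-1+\ve}\sum_{\substack{a\bmod q\\(a,q)=1}}\big(1+M\|\theta-a/q\|\big)^{-2}+O_A(M\cL^{-A}).
\end{equation}

If the smooth part of $k(t)$ exceeds $D$, then it has a divisor in $(D,yD]$. By Lemma \ref{Lem local}(iii), this happens for $O_A(M\cL^{-A})$ integers $|t|\le M$, for every $A$. By (\ref{moments}) and Cauchy's inequality, we may therefore restrict $d$ to $d\le D$ with an acceptable error. Then (\ref{Poisson}) turns $H(\theta)$ into
$$M\sum_{q\le D^2}\ \sum_{\substack{a\in\Z\\(a,q)=1}}c(a/q)\,\widehat w(M(\theta-a/q)),$$
where
$$c(a/q)=\sum_{\substack{d\le D\\d\ \mathrm{smooth}}}\psi(d)T_d(\alpha')\sum_{\substack{h\le D\\h\ \mathrm{rough}}}\tau(h)^BT_h(\alpha'').$$
Here $a/q=\alpha'+\alpha''$, the denominator $q'$ of $\alpha'$ is smooth, and the denominator $q''$ of $\alpha''$ is rough. By Lemma \ref{Lem local} and (\ref{mu}), the sum over $d$ is
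$$\prod_{p\le y}\mu_p(\alpha')+O_A(\cL^{-A})\ll\ell^C5^{\omega(q')}/q'+O_A(\cL^{-A}).$$
Since $\sum_{y<p\le D}1/p\ll\log\ell$, Lemma \ref{Lem local}(ii) bounds the sum over $h$ by $O(\ell^C\tau(q'')^C/q'')$. The fractions with $q\le D^2$ are more than $1/M$ apart, so
\begin{equation}\label{spacing}
\sum_{q\le D^2}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\big(1+M\|\theta-a/q\|\big)^{-2}\ll1.
\end{equation}
This proves (\ref{H}). In particular, $F(\theta)\ll H(0)\ll M\ell^C$.

By (\ref{moments}), $\int_0^1|F|^2\ll M\cL^{C_0}$ for an absolute constant $C_0$. Hence the set where $|F|\le M\cL^{-2C_0}$ contributes $O(M^{3/2})$ to our integral. Let $\cL^{-2C_0}\le\lambda\le1$, and let $\theta_1,\ldots,\theta_n$ be $1/M$-separated modulo $1$ with $|F(\theta_i)|\ge\lambda M$. It suffices to prove that
\begin{equation}\label{large}
n\ll\ell^C\lambda^{-9/4}.
\end{equation}
Indeed, the set where $|F|\ge\lambda M$ then has measure $O(\ell^C\lambda^{-9/4}/M)$, and we sum over dyadic $\lambda$, using $F\ll M\ell^C$.

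For suitable complex numbers $z_i$ of modulus $1$, we have
$$\lambda Mn\ll\sum_t\nu(t)\Big|\sum_iz_ie(\theta_it)\Big|.$$
Thus $(\lambda Mn)^2\ll H(0)\sum_{i,j}|H(\theta_i-\theta_j)|$. Let
$$\Phi(\theta)=\frac1M\sum_{m\in\Z}e^{-|m|/M}e(m\theta)\asymp(1+M\|\theta\|)^{-2}.$$
By (\ref{H}) with $A=4C_0+1$, there is an absolute constant $C_1$ such that
$$\lambda^2n^2\ll\ell^{C_1}\sum_{i,j}\sum_{q\le D^2}q^{-1+\ve}\sum_{\substack{a\bmod q\\(a,q)=1}}\Phi(\theta_i-\theta_j-a/q).$$
Put $Q=(\ell^{C_1+1}/\lambda^2)^2\le\cL^C$. By (\ref{spacing}), the terms with $q>Q$ contribute $O(\lambda^2n^2/\ell)$, so they can be discarded. In the other terms we drop the condition $(a,q)=1$. If $\tau_Q(m)$ is the number of positive divisors $q\le Q$ of $m$, we obtain
$$\lambda^2n^2\ll\frac{\ell^{C_1}Q^\ve}M\sum_{m\in\Z}e^{-|m|/M}\tau_Q(m)\Big|\sum_ie(m\theta_i)\Big|^2.$$
The terms with $\tau_Q(m)\le Q^\ve$ contribute
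$$\ll\ell^{C_1}Q^{2\ve}\sum_{i,j}\Phi(\theta_i-\theta_j)\ll\ell^{C_1}Q^{2\ve}n.$$
For each fixed integer $s\ge1$ we have $Q^s\le M$, and so
$$\frac1M\sum_me^{-|m|/M}\tau_Q(m)^s\ll\sum_{q_1,\ldots,q_s\le Q}\frac1{\operatorname{lcm}(q_1,\ldots,q_s)}\ll_s(\log Q)^{2^s}.$$
Taking $s=65$, we see that the terms with $\tau_Q(m)>Q^\ve$ contribute $O(\ell^{C_1}n^2/Q)$, which can again be discarded. Therefore $n\ll\ell^{C_1}\lambda^{-2}Q^{2\ve}$. This is (\ref{large}).
\end{proof}

\subsection{A Ternary Additive Problem}
The next lemma is the only analytic input to Sections 3 and 4.

\begin{lemma}\label{Lem main}
Let $r\equiv2\pmod4$ be sufficiently large, and let $(c_1,c_2,c_3)$ be $(1,1,1)$ or $(3,2,2)$. Suppose that $b_1,b_2,b_3$ are good integers with $c_1b_1+c_2b_2+c_3b_3=0$. Then there are integers $L_i\equiv b_i\pmod{324}$ such that
$$c_1L_1+c_2L_2+c_3L_3=0\qquad\text{and}\qquad S_r(L_i)\ne\emptyset\quad(i=1,2,3).$$
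\end{lemma}
\begin{proof}
Let $b_i'\in[0,W)$ be congruent to $b_i$ modulo $W$, and let $k_i$, $F_i$, $\rho_{i,p}$, $\mathfrak s_i$ be the objects attached to $b_i'$. Then $m=-\sum c_ib_i'/W$ is a bounded integer. By (\ref{detect}) and (\ref{F}), it is enough to show that
$$I:=\int_0^1F_1(c_1\theta)F_2(c_2\theta)F_3(c_3\theta)e(-m\theta)\,d\theta>0.$$
Put $Q=\cL^{1/20}$. Let $\mathfrak M\subseteq\R/\Z$ be the union of the disjoint arcs $\|\theta-a/q\|\le Q/M$ with $q\le Q$ and $(a,q)=1$.

Let $\theta\notin\mathfrak M$. For every fraction $a/q$, we then have $q>Q/3$ or $M|c_1\theta-a/q|>Q$. By Lemma \ref{Lem F}, (\ref{mu}) and (\ref{s}), it follows that $F_1(c_1\theta)\ll M\ell^CQ^{-1/2}$. By H\"older's inequality and Lemma \ref{Lem mean}, the complement of $\mathfrak M$ contributes
$$\ll(M\ell^CQ^{-1/2})^{1/2}\|F_1\|_{5/2}^{1/2}\|F_2\|_{5/2}\|F_3\|_{5/2}\ll M^2\ell^CQ^{-1/4}.$$
On $\mathfrak M$, we replace each $F_i$ by its main term from Lemma \ref{Lem F}. Since $\mathfrak M$ has measure $O(Q^3/M)$, the error is $O(M^2\ell^C\cL^{-1/10})$. By (\ref{mu}), both errors are $o(M^2\mu^3)$. Hence
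$$I=8M^2\mu^3(\mathfrak S\mathfrak J+o(1)),$$
where
$$\mathfrak J=\int_\R\prod_{i=1}^3\widehat w(c_ix)\,dx=\frac1{c_3}\iint w(x_1)w(x_2)w\Big(\frac{-c_1x_1-c_2x_2}{c_3}\Big)dx_1dx_2>0$$
and
$$\mathfrak S=\sum_{q\ge1}A(q),\qquad A(q)=\sum_{\substack{a\bmod q\\(a,q)=1}}e(-ma/q)\prod_{i=1}^3\mathfrak s_i(c_ia/q).$$
Here $A(q)$ is multiplicative. As $\gcd(c_1,c_2,c_3)=1$, (\ref{s}) shows that $A(q)=0$ for $(q,6)>1$ and that $|A(q)|\le125^{\omega(q)}q^{-2}$. This justifies the completion of the series. It also gives $\mathfrak S=\prod_{p\ge5}\beta_p$, where $\beta_p=\sum_{j\ge0}A(p^j)=1+O(p^{-2})$.

By Fourier inversion on $\Z_p$,
$$\beta_p=\mu_p(0)^{-3}\iint_{\Z_p^2}\rho_{1,p}(t_1)\rho_{2,p}(t_2)\rho_{3,p}(t_3)\,dt_1dt_2,\qquad t_3=\frac{m-c_1t_1-c_2t_2}{c_3}.$$
Each $k_i$ has at most two roots modulo $p$. Choose $t_1\bmod p$ with $p\nmid k_1(t_1)$. Then at most four classes $t_2\bmod p$ satisfy $p\mid k_2(t_2)k_3(t_3)$. Since $p\ge5$, the nonnegative integrand equals $1$ on a set of measure at least $p^{-2}$. Thus $\beta_p\gg p^{-2}$. Together with $\beta_p=1+O(p^{-2})$, this gives $\mathfrak S\gg1$ uniformly in $r$. Hence $I>0$.
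\end{proof}

\section{Proof of Theorem \ref{Thm color}}

We first turn a $3$-coloring into a character of $\Z^3$. This is a winding number argument, of the kind that Krebs and Sankar \cite{KS} applied to Cayley graphs of abelian groups.

\begin{lemma}\label{Lem character}
If $\chi(\Z^3,\sqrt r)\le3$, then there is a homomorphism $\xi:\Z^3\to\R/\Z$ which maps $S_r$ into the arc $[1/3,2/3]$.
\end{lemma}
\begin{proof}
Let $c:\Z^3\to\Z/3\Z$ be a proper coloring, and let $\Lambda$ be the group generated by $S_r$. For $x\in\Lambda$ and $X\in S_r$, define $\eta(x,X)\in\{1,2\}$ by $\eta(x,X)\equiv c(x+X)-c(x)\pmod3$. For $X,Y\in S_r$ we have
\begin{equation}\label{square}
\eta(x,X)+\eta(x+X,Y)=\eta(x,Y)+\eta(x+Y,X),
\end{equation}
because the two sides lie in $\{2,3,4\}$ and are congruent modulo $3$. Let $\overline\eta(X)\in[1,2]$ be the average of $\eta(x,X)$ with respect to a translation-invariant mean on the abelian group $\Lambda$.

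Suppose that $X_1+\cdots+X_s=0$ with $X_i\in S_r$. The sum
$$\sum_{i=1}^s\eta(x+X_1+\cdots+X_{i-1},X_i)$$
is a multiple of $3$. By (\ref{square}) and telescoping, it does not change when $x$ is replaced by $x+Y$ with $Y\in S_r$. So it is constant on $\Lambda$, and averaging gives $\sum_i\overline\eta(X_i)\in3\Z$. Since $S_r=-S_r$, the map $X\mapsto\overline\eta(X)/3$ therefore extends to a homomorphism $\Lambda\to\R/\Z$. It extends further to $\Z^3$ because $\R/\Z$ is divisible.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm color}.}
We saw in Section 1 that four colors suffice. Let us check that two colors do not, for any $r\equiv2\pmod4$. By the three-square theorem in its primitive form, there is $X=(x_1,x_2,x_3)\in S_r$ with $\gcd(x_1,x_2,x_3)=1$. Let $e_1,e_2,e_3$ be the standard basis. Each $2x_ie_j$ is a sum of two signed permutations of $X$. So every vector of $2\Z^3$ is a sum of an even number of vectors of $S_r$. Since $X+\sigma X+\sigma^2X\in2\Z^3$, an odd number of vectors of $S_r$ have sum zero. Thus $C_3(r)$ is finite and $\chi(\Z^3,\sqrt r)\ge3$.

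If $r\equiv1\pmod3$, then each vector of $S_r$ has exactly one coordinate prime to $3$, and so $x_1+x_2+x_3\bmod3$ is a proper coloring. If $r\equiv\pm3\pmod9$, then all coordinates of such a vector are prime to $3$, and so $x_1\bmod3$ is a proper coloring. This settles the second case of the theorem.

From now on, let $r$ be large with $r\equiv2\pmod3$ or $9\mid r$. If $r\equiv2\pmod3$, then $0$ is good, with $\kappa=6$ and $k_0=r/2$ in (\ref{good}). If $9\mid r$ and $3\nmid t$, then $6t$ is good, with $\kappa=18$ and $k_0=r/6-2t^2$. We apply Lemma \ref{Lem main} with $(c_1,c_2,c_3)=(1,1,1)$ and
$$(b_1,b_2,b_3)=\begin{cases}(0,0,0)&\text{if }r\equiv2\pmod3,\\(6,6,-12)&\text{if }9\mid r.\end{cases}$$
We obtain multiples $L_1,L_2,L_3$ of $3$ with $L_1+L_2+L_3=0$, and vectors $X_j\in S_r(L_j)$. When $9\mid r$, no $L_j$ is divisible by $9$. With the notation of Lemma \ref{Lem section}, put
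$$\Omega_j=\{\sigma^iX_j,\ \sigma^iX_j^*:\ i=0,1,2\}\subseteq S_r.$$

Suppose that $\chi(\Z^3,\sqrt r)=3$, and let $\xi$ be as in Lemma \ref{Lem character}. We claim that
\begin{equation}\label{extreme}
\xi(\Omega_j)\subseteq\{1/3,2/3\}\quad\text{for some }j\in\{1,2,3\}.
\end{equation}
For $X\in S_r$, write $\xi(X)\equiv1/2+\lambda(X)\pmod1$ with $|\lambda(X)|\le1/6$. We must show that $|\lambda|=1/6$ on some $\Omega_j$. Set
$$A_j=\sum_{i=0}^2\lambda(\sigma^iX_j),\qquad A_j^*=\sum_{i=0}^2\lambda(\sigma^iX_j^*).$$
Both numbers lie in $[-1/2,1/2]$, and both are congruent to $\xi(L_j\one)+1/2$ modulo $1$. If $A_j\ne A_j^*$ for some $j$, then they are $1/2$ and $-1/2$ in some order, and (\ref{extreme}) follows.

So assume that $A_j=A_j^*$ for all $j$. The number
$$B_j=\lambda(\sigma^iX_j)+\lambda(\sigma^iX_j^*)$$
lies in $[-1/3,1/3]$ and is congruent to $\xi((2L_j/3)\one)$ modulo $1$. Hence it does not depend on $i$, and $2A_j=3B_j$. Since $L_1+L_2+L_3=0$, we have
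$$B_1+B_2+B_3\equiv0\pmod1,\qquad A_1+A_2+A_3\equiv\frac12\pmod1.$$
Therefore $B_1+B_2+B_3$ is a nonzero integer. This forces $|B_j|=1/3$ for all $j$, and again (\ref{extreme}) follows.

For each of the eight matrices $E=\operatorname{diag}(\pm1,\pm1,\pm1)$, the homomorphism $\xi\circ E$ also maps $S_r$ into $[1/3,2/3]$. By (\ref{extreme}), there are indices $j(E)$ such that $\xi$ takes only the values $1/3$ and $2/3$ on
$$\Omega:=\bigcup_EE\Omega_{j(E)}.$$
In each of the two cases below, we shall see that $\Omega$ spans $\F_3^3$ modulo $3$. Consequently $\Omega$ generates a subgroup of $\Z^3$ of finite index $h$ prime to $3$. Then $h\xi$ takes its values in $\frac13\Z/\Z$. So it defines a linear form $\phi$ on $\F_3^3$ which is nonzero at the reduction of every vector of $\Omega$.

{\it Case} 1. $r\equiv2\pmod3$.

Exactly one coordinate of $X_j$ is divisible by $3$, and $3\mid L_j$. Hence the cyclic shifts of $X_j$ are congruent, up to sign, to $e_1-e_2$, $e_2-e_3$ and $e_3-e_1$. The reduction of $\Omega$ thus contains, up to sign, all the vectors $e_i\pm e_l$ with $i\ne l$. These vectors span $\F_3^3$. Since $\phi$ vanishes at none of them, $\phi(e_1)^2,\phi(e_2)^2,\phi(e_3)^2$ are distinct. This is impossible, as $\F_3$ has only two squares.

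{\it Case} 2. $9\mid r$.

Write $L_j=6t$, so that $3\nmid t$. Each $X\in S_r(L_j)$ is congruent modulo $3$ to $0$, $t\one$ or $-t\one$. The last possibility does not occur, since
$$(X+t\one)\cdot(X+t\one)=r+15t^2\not\equiv0\pmod9.$$
As $X_j+X_j^*=4t\one$, one of $X_j,X_j^*$ is congruent to $0$ and the other to $t\one$. The reduction of $\Omega$ thus contains, up to sign, all the vectors $E\one$, and these span $\F_3^3$. But it also contains $0$, where $\phi$ vanishes.

Both cases lead to a contradiction. Hence $\chi(\Z^3,\sqrt r)=4$.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{Cor color}.}
If no two points of $\Q^3$ are at distance $d$, then $\chi(\Q^3,d)=1$. Otherwise, after a rational dilation, $d=\sqrt r$ with $r\in\Z$ and $4\nmid r$. A sum of three integer squares, not all even, is not divisible by $4$. So every rational vector of length $\sqrt r$ lies in $\Z_{(2)}^3$, where $\Z_{(2)}$ is the ring of rationals with odd denominator. We may therefore color the cosets of $\Z_{(2)}^3$ separately, using the colorings modulo $2$ from Section 1. This takes two colors if $r$ is odd, and four colors if $r\equiv2\pmod4$.

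In the latter case, let $m$ be a large odd integer. Then $9m^2r\equiv2\pmod4$, and Theorem \ref{Thm color} gives
$$\chi(\Q^3,\sqrt r)\ge\chi\Big(\frac1{3m}\Z^3,\sqrt r\Big)=\chi\big(\Z^3,\sqrt{9m^2r}\big)=4.$$
This completes the proof.\qed

\section{Proof of Theorem \ref{Thm cycle}}

Let $r\equiv2\pmod4$ be sufficiently large. If $b$ is even and $3\nmid b$, then $(3r-b^2)/2\equiv1\pmod6$. Thus
\begin{equation}\label{even good}
\text{every even integer prime to $3$ is good.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{Thm cycle}.}
We first apply Lemma \ref{Lem main} with $(c_1,c_2,c_3)=(1,1,1)$ and $(b_1,b_2,b_3)=(2,2,-4)$, and choose $X_j\in S_r(L_j)$. The nine vectors $\sigma^iX_j$ have sum $(L_1+L_2+L_3)\one=0$. Hence $C_3(r)\le9$.

Now suppose that $r\not\equiv1\pmod3$. It suffices to find good integers $b_1,b_2,b_3$ with
\begin{equation}\label{seven}
3b_1+2b_2+2b_3=0,\qquad3\mid b_2,\qquad3\mid b_3.
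\end{equation}
Indeed, Lemma \ref{Lem main} then provides $X_j\in S_r(L_j)$ with $3\mid L_2$, $3\mid L_3$ and $3L_1+2L_2+2L_3=0$. By Lemma \ref{Lem section},
$$X_1+\sigma X_1+\sigma^2X_1+X_2+X_2^*+X_3+X_3^*=\Big(L_1+\frac{2L_2}3+\frac{2L_3}3\Big)\one=0,$$
and so $C_3(r)\le7$. There are three cases.

{\it Case} 1. $r\equiv2\pmod3$ or $r\equiv6\pmod9$.

Here $3r=6(r/2)$ with $r/2\equiv1\pmod6$, or $3r=18(r/6)$ with $r/6\equiv1\pmod6$. So $0$ is good, and we take $(b_1,b_2,b_3)=(0,0,0)$.

{\it Case} 2. $9\mid r$.

As in Section 3, $6$ is good. By (\ref{even good}), we may take $(b_1,b_2,b_3)=(-8,6,6)$.

{\it Case} 3. $r\equiv3\pmod9$.

Write $r=6r'$, so that $r'$ is odd and $r'\equiv2\pmod3$. For $t=2,5,8$, the odd number $r'-2t^2$ is congruent modulo $9$ to $r'+1$, $r'+4$, $r'+7$ respectively. Hence for one of these $t$ we have $r'-2t^2=3k_0$ with $k_0\equiv1\pmod6$. Then $3r-(6t)^2=54k_0$, so $6t$ is good. By (\ref{even good}), we may take $(b_1,b_2,b_3)=(-8t,6t,6t)$.

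In each case (\ref{seven}) holds. This proves Theorem \ref{Thm cycle}.\qed

\end{document}
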